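\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Global minimizers in the conformal flow]{Global minimizers of energy for the cubic conformal flow on $\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global minimizers of the energy $H$ of the cubic conformal flow under constraints on the charge $Q$ and the linear energy $E$. For every $\mu>0$, we determine all minimizers of $H+\mu E$ at fixed $Q$: they are single-mode states. It follows that $HE\ge Q^3$ and that every single-mode state is a global minimizer of $H$ at fixed $Q$ and $E$. For $1<E/Q<2$, we prove that the only minimizers are the two explicit families which were shown by Bizo\'n, Hunik-Kostyra, and Pelinovsky to be local minimizers near their bifurcation points. For every value of $E/Q$, we prove existence and orbital stability of the set of minimizers, and we estimate the minimal energy with a remainder of sharp order. Global minimizers bifurcate from every eigenmode. Finally, we classify all stationary states with a single frequency in terms of finite Blaschke products.
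\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small rotationally symmetric solutions of the conformally invariant cubic wave equation on $\mathbb{S}^3$ exchange energy among their eigenmodes on a slow time scale. The resonant system governing this exchange, the \emph{cubic conformal flow}, was derived in \cite{bal}. It reads
\begin{equation}\label{flow}
i(n+1)\frac{d\alpha_n}{dt}=\sum_{j=0}^\infty\sum_{k=0}^{n+j}S_{njk,n+j-k}\,\bar\alpha_j\alpha_k\alpha_{n+j-k},\qquad n\ge0,
\end{equation}
with $S_{njkl}=\min(n,j,k,l)+1$. It conserves the energy, the charge, and the linear energy:
\begin{gather*}
H=\sum_{n+j=k+l}S_{njkl}\,\bar\alpha_n\bar\alpha_j\alpha_k\alpha_l,\\
Q=\sum_{n\ge0}(n+1)|\alpha_n|^2,\qquad E=\sum_{n\ge0}(n+1)^2|\alpha_n|^2.
\end{gather*}
Solutions of the form $\alpha_n(t)=A_ne^{-i\lambda t+in\omega t}$ are called stationary states.

The maximizers of $H$ at fixed $Q$ were found in \cite{BHP19}. Minimizers were first considered by Bizo\'n, Hunik-Kostyra, and Pelinovsky \cite{BHP20}, who analyzed the bifurcations from the two lowest eigenmodes. They proved that the pair of stationary states
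\begin{equation}\label{pair}
A_n=c\Big[(1-p^2)n-\frac12\Big(1+5p^2\pm\sqrt{1-14p^2+p^4}\Big)\Big]p^n,\quad 0<p\le2-\sqrt3,
\end{equation}
and one further branch, which leaves the second eigenmode at $\omega=3/35$, are \emph{local} minimizers of $H$ at fixed $Q$ and $E$ \emph{near the bifurcation points}. For the remaining values of $p$ the evidence was numerical. They asked whether the states \eqref{pair} are global minimizers, suggested that further minimizers bifurcate from higher eigenmodes, and posed the problem of characterizing the global minimizers.

The present paper addresses these questions. By scaling, it suffices to study
\begin{equation}\label{problem}
H_*(\rho):=\inf\{H:\ Q=1,\ E=\rho\},\qquad \rho\ge1.
\end{equation}
Our first result (Theorem \ref{thm-single}) is the family of sharp inequalities
\begin{equation}\label{main}
m(m+1)H+QE\ge(2m+1)Q^2,\qquad m=1,2,3,\dots
\end{equation}
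They solve the problem of minimizing $H+\mu E$ at fixed $Q$ for all $\mu>0$. They also imply $HE\ge Q^3$, so that \emph{for every integer $\rho$, the only minimizer in \eqref{problem} is a single-mode state}. Each of these states is orbitally stable (Theorem \ref{thm-stab}). In \cite{BHP19}, nonlinear stability was proved for the lowest mode and spectral stability for the others.

Next, we show in Theorem \ref{thm-pair} that
\[
H_*(\rho)=\frac{7-\rho^2}{6},\qquad 1\le\rho\le2,
\]
and that \emph{the states \eqref{pair} are, for all admissible $p$ and both signs, the unique global minimizers up to symmetries}.

For arbitrary $\rho\ge1$, minimizers exist and form an orbitally stable set (Theorem \ref{thm-exist}). The minimal energy satisfies
\begin{equation}\label{twosided}
c\,\frac{\dist(\rho,\mathbb{N})}{\rho^2}\le H_*(\rho)-\frac1\rho\le 6\,\frac{\dist(\rho,\mathbb{N})}{\rho^2}
\end{equation}
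with an absolute constant $c>0$ (Theorem \ref{thm-order}). Near each integer $m\ge2$, we compute both one-sided slopes of $H_*$ and identify the minimizer as a branch bifurcating from the corresponding eigenmode (Theorem \ref{thm-bif}). In particular, the branch of \cite{BHP20} at $\omega=3/35$ starts out as a global minimizer.

The description of the minimizers in \eqref{problem} remains incomplete in two respects. We do not identify them for $\rho>2$ far from the integers. We also do not identify them just to the right of the integers $m=6,35,204,\dots$ whose squares are triangular numbers. Remark \ref{rem-analytic} shows that the picture found for $1<\rho<2$, a single analytic family joining two eigenmodes, is already false for $2<\rho<3$.

Lastly, Theorem \ref{thm-blaschke} states that \emph{the stationary states with $\omega=0$ and finite $E$ are exactly those for which $\sum A_nz^{n+1}=c\,(B(z)-B(0))$ with a finite Blaschke product $B$}. This covers the families with $\omega=0$ found in \cite{bal,BBE}. It also gives in closed form the two-parameter branch obtained in \cite{BHP20} as a formal series.

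The closest analogue of our problem concerns the lowest Landau level equation. There, the minimization of energy plus a multiple of angular momentum at fixed mass was studied by G\'erard, Germain, and Thomann \cite{GGT} and by Schwinte \cite{Sch}. Only the first two eigenmodes can be minimizers, and the minimizers are unknown for small values of the parameter. Thus \eqref{main} has no counterpart for that equation. Our Theorem \ref{thm-manifold}, on the other hand, parallels an inequality proved in \cite{Sch}, formulated in \cite{DE}, and known in another form from \cite{LS}. As in \cite{BHP19,DE,Sch}, we treat a quartic functional as a quadratic form in the products $\alpha_j\alpha_{s-j}$. The Hankel matrices of Section \ref{sec-blaschke} are borrowed from the theory of the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec-prel} collects the known facts that we use. Sections \ref{sec-single} and \ref{sec-pair} treat the single-mode states and the pair \eqref{pair}. Section \ref{sec-all} deals with general $\rho$, and Section \ref{sec-bif} with $\rho$ close to an integer. Section \ref{sec-blaschke} contains the classification for $\omega=0$.

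\medskip
\noindent{\bf Notations.} Sequences $a=(a_n)$ are indexed by $n\ge1$, and $e_m$ is the $m$-th unit sequence. The space $h^s$ has the norm $\|a\|_{h^s}^2=\sum n^{2s}|a_n|^2$. The relation $X\lesssim Y$ means $X\le CY$. The constant $C$ is absolute, except in the proof of Theorem \ref{thm-stab} and in Section \ref{sec-bif}, where it may depend on $m$.

\section{Preliminaries}\label{sec-prel}

\subsection{Conserved quantities}
We shift the index by setting
\[
a_n:=\alpha_{n-1},\qquad q_n:=n|a_n|^2,\qquad f(z):=\sum_{n\ge1}a_nz^n .
\]
Then $Q=\sum q_n$, $E=\sum nq_n=\|a\|_{h^1}^2$, and
\begin{equation}\label{H}
H=\sum_{n_1+n_2=n_3+n_4}\min(n_1,n_2,n_3,n_4)\,a_{n_1}a_{n_2}\bar a_{n_3}\bar a_{n_4}.
\end{equation}
System \eqref{flow} becomes $in\dot a_n=F_n(a)$, where $F_n:=\frac12\partial H/\partial\bar a_n$. It is invariant under the scaling $a(t)\mapsto ca(c^2t)$ and under the \emph{phase shifts} $a_n\mapsto e^{i(\theta+n\phi)}a_n$. We also need the conserved quantity
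\[
Z=\sum_{n\ge1}n(n+1)\bar a_{n+1}a_n .
\]

Two results of \cite{BHP19} are used. First, for all data in $h^1$ there is a unique solution in $C(\mathbb{R},h^1)$, and it conserves $H$, $Q$, and $E$. Second, $H\le Q^2$ on $h^{1/2}$. Applying this bound to the moduli $|a_n|$, we see that \eqref{H} converges absolutely and defines a continuous quartic form on $h^{1/2}$. Since $h^1$ is compactly embedded in $h^{1/2}$, both $H$ and $Q$ are continuous along weakly convergent sequences in $h^1$.

\subsection{Stationary states}
The amplitudes of a stationary state solve
\begin{equation}\label{stat}
F_n(a)=n(\Lambda-n\omega)a_n,\qquad \Lambda:=\lambda+\omega.
\end{equation}
Equivalently, $a$ is a critical point of $\frac12H-\Lambda Q+\omega E$. The \emph{single-mode states} are the multiples of $e_m$, and
\[
H(e_m)=Q(e_m)=m,\qquad E(e_m)=m^2 .
\]
The state $e_m$ is the eigenmode $N=m-1$ in the numbering of \cite{BHP20}.

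We denote the set of minimizers in \eqref{problem} by $\mathcal{M}(\rho)$. A set $\mathcal{S}\subset h^1$ which is invariant under the phase shifts is called \emph{orbitally stable} if for every $\epsilon>0$ there is $\delta>0$ such that $\dist_{h^1}(a(0),\mathcal{S})<\delta$ implies $\dist_{h^1}(a(t),\mathcal{S})<\epsilon$ for all $t\in\mathbb{R}$.

\section{Variational characterization of the single-mode states}\label{sec-single}

We begin by writing the energy as a sum of squares.

\begin{lemma}\label{lem-sos}
For every $a\in h^1$,
\begin{align}
H&=\sum_{n_1+n_2=n_3+n_4}\frac{2\min(n_1,n_3)\min(n_2,n_4)}{n_1+n_2}\,a_{n_1}a_{n_2}\bar a_{n_3}\bar a_{n_4}\label{green}\\
&=\sum_{n,k\ge1}\frac{2q_nq_k}{n+k}+2\sum_{d\ge1}H_d,\label{sos}
\end{align}
where
\[
H_d:=2\int_0^\infty\Big|\sum_{n\ge1}n\,a_{n+d}\bar a_n\,e^{-(n+d/2)t}\Big|^2dt .
\]
Moreover, for every $\kappa>d/2$,
\begin{equation}\label{Hd}
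H_d\ge2(2\kappa-d)\Big|\sum_{n\ge1}\frac{n}{n+\kappa}\,a_{n+d}\bar a_n\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $n_1+n_2=n_3+n_4$, then
\begin{multline*}
(n_1+n_2)\min(n_1,n_2,n_3,n_4)\\=\min(n_1,n_3)\min(n_2,n_4)+\min(n_1,n_4)\min(n_2,n_3).
\end{multline*}
Indeed, by symmetry we may assume that $n_1$ is the smallest index. Then $n_2$ is the largest, and the right-hand side equals $n_1n_4+n_1n_3$. The two products are exchanged by $n_3\leftrightarrow n_4$, so they contribute equally to \eqref{H}. This proves \eqref{green}.

The terms of \eqref{green} with $n_1-n_3=n_4-n_2=d\ge0$ add up to
\[
\sum_{n,k\ge1}\frac{2nk}{n+k+d}\,a_{n+d}\bar a_n\,\overline{a_{k+d}\bar a_k}=H_d,
\]
and the terms with $n_1-n_3=-d$ give the complex conjugate. This proves \eqref{sos}. Finally, \eqref{Hd} is the Cauchy--Schwarz inequality in $L^2(0,\infty)$ with the test function $e^{-(\kappa-d/2)t}$.
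\end{proof}

\begin{rem}\label{rem-green}
Identity \eqref{sos} was suggested by the following interpretation. Let $w$ solve $-\Delta w=4|f'|^2$ in the unit disc with zero boundary values. Its angular Fourier mode of order $d\ge0$ is $\sum_na_{n+d}\bar a_nr^d(1-r^{2n})$, and \eqref{sos} is the mode expansion of $H=\frac1{2\pi}\int|\nabla w|^2$.
\end{rem}

\begin{theorem}\label{thm-single}
For every integer $m\ge1$ and every $a\in h^1$, inequality \eqref{main} holds, with equality if and only if $a$ is a multiple of $e_m$ or of $e_{m+1}$. Consequently:
\begin{itemize}
\item[(i)] Set $\mu_m=\frac1{m(m+1)}$ and $\mu_0=\infty$. Up to a phase factor, the minimizers of $H+\mu E$ subject to $Q=1$ are $e_m/\sqrt m$ if $\mu_m<\mu<\mu_{m-1}$, and $e_m/\sqrt m$ and $e_{m+1}/\sqrt{m+1}$ if $\mu=\mu_m$.
\item[(ii)] We have $HE\ge Q^3$, with equality only for single-mode states. In particular, $H_*(m)=1/m$ and $\mathcal{M}(m)=\{e^{i\theta}e_m/\sqrt m:\theta\in\mathbb{R}\}$.
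\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta:=2m(m+1)H+2QE-2(2m+1)Q^2$. By \eqref{sos},
\begin{gather*}
\Delta=\sum_{n,k\ge1}\varphi(n+k)q_nq_k+4m(m+1)\sum_{d\ge1}H_d,\\
\varphi(s):=\frac{(s-2m)(s-2m-2)}{s}.
\end{gather*}
The only positive integer at which $\varphi$ is negative is $2m+1$, where $\varphi=-1/(2m+1)$. We keep the terms with $|n-k|\le1$, the terms with $n+k=2m+1$, and $H_1$. This gives $\Delta\ge\Delta_1+\Delta_2$, where
\begin{align*}
\Delta_1&=\sum_{n\ge1}\varphi(2n)q_n^2-\frac2{2m+1}\sum_{n=1}^{m-1}q_nq_{2m+1-n},\\
\Delta_2&=2\sum_{n\ge1}\varphi(2n+1)q_nq_{n+1}+4m(m+1)H_1.
\end{align*}

For $n\ne m,m+1$ we have $\varphi(2n)=2(n-m)(n-m-1)/n\ge4/n$. For $n+k=2m+1$ we have $2q_nq_k/(2m+1)\le q_n^2/n+q_k^2/k$. Hence
\begin{equation}\label{Delta1}
\Delta_1\ge3\sum_{n\ne m,m+1}\frac{q_n^2}{n}.
\end{equation}

To estimate $\Delta_2$, define for $n\ge1$
\[
u_n:=\frac{n}{n+m}\,a_{n+1}\bar a_n,\qquad c_n:=\frac{2(n+1)(n+m)^2}{n(2n+1)},
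\]
and put $u_0:=-\sum_{n\ge1}u_n$ and $c_0:=c_m=8m(m+1)/(2m+1)$. By \eqref{Hd} with $d=1$ and $\kappa=m$,
\[
4m(m+1)H_1\ge(4m^2-1)c_0|u_0|^2 .
\]
Therefore
\begin{equation}\label{Delta2}
\Delta_2\ge\sum_{n\ge0}\big(4(n-m)^2-1\big)c_n|u_n|^2,\qquad \sum_{n\ge0}u_n=0.
\end{equation}
Only the term $n=m$ has a negative coefficient. For $n\ge1$ and $j=n-m$, a direct computation gives
\[
\frac{c_m}{c_n}=\Big(1+\frac{j}{(n+1)(2m+1)}\Big)\Big(1+\frac{j^2}{4nm}\Big)^{-1}.
\]
This ratio is at most $1$ if $j\le0$ or $j\ge2$. If $j=1$, it is at most $1+\frac1{(m+2)(2m+1)}$. Since $\sum_{j=1}^m(4j^2-1)^{-1}=m/(2m+1)$, we obtain
\[
\sigma:=\sum_{n\ge0,\ n\ne m}\frac{c_m/c_n}{4(n-m)^2-1}\le\frac m{2m+1}+\frac12+\frac1{3(m+2)(2m+1)}<1 .
\]
The Cauchy--Schwarz inequality applied to $u_m=-\sum_{n\ne m}u_n$ yields
\[
c_m|u_m|^2\le\sigma\sum_{n\ne m}\big(4(n-m)^2-1\big)c_n|u_n|^2 .
\]
By \eqref{Delta2}, $\Delta_2\ge(\sigma^{-1}-1)c_m|u_m|^2$.

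Thus $\Delta\ge0$. If $\Delta=0$, then $a_n=0$ for $n\ne m,m+1$ by \eqref{Delta1}, and $a_{m+1}\bar a_m=0$. Conversely, $\Delta$ vanishes on multiples of $e_m$ and of $e_{m+1}$.

The case $\mu=\mu_m$ of (i) is a restatement of what we have proved. If $\mu_m<\mu<\mu_{m-1}$ and $m\ge2$, then $H+\mu E$ is a convex combination of $H+\mu_mE$ and $H+\mu_{m-1}E$. Up to phase, the only common minimizer of these two functionals is $e_m/\sqrt m$. For $\mu>\mu_1$, we use $H+\mu_1E$ together with $E\ge Q$, where equality holds only for multiples of $e_1$.

For (ii), normalize $Q=1$ and choose $m\le E<m+1$. By \eqref{main},
\[
HE\ge\frac{E(2m+1-E)}{m(m+1)}=1+\frac{(E-m)(m+1-E)}{m(m+1)}\ge1 ,
\]
and equality forces equality in \eqref{main}.
\end{proof}

The inequality $HE\ge Q^3$ also has a version with a remainder.

\begin{lemma}\label{lem-rem}
Let $Q(a)=\rho$ and $E(a)=\rho^2$. Then
\begin{equation}\label{remainder}
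X:=H(a)-\rho\ \ge\ \frac1{2\rho}\sum_{n\ge1}\frac{n(n-\rho)^2}{n+\rho}|a_n|^2+2\sum_{d\ge1}H_d .
\end{equation}
\end{lemma}

\begin{proof}
Insert into \eqref{sos} the identity
\[
\frac2s=\frac1\rho-\frac{s-2\rho}{2\rho^2}+\frac{(s-2\rho)^2}{2\rho^2s},\qquad s=n+k.
\]
The weights $q_k/\rho$ form a probability distribution with mean $\rho$. So the first term contributes $\rho$, and the second contributes zero. The third term is convex in $k$, and Jensen's inequality allows us to replace $k$ by $\rho$ in it.
\end{proof}

\begin{theorem}\label{thm-stab}
For every $m\ge1$, there is $C_m$ such that all solutions in $h^1$ satisfy
\[
\sup_{t\in\mathbb{R}}\ \inf_{\theta\in\mathbb{R}}\|a(t)-e^{i\theta}e_m\|_{h^1}\le C_m\|a(0)-e_m\|_{h^1}.
\]
\end{theorem}

\begin{proof}
Since $E$ is conserved, we may assume that $\delta:=\|a(0)-e_m\|_{h^1}$ is small. Then $\rho:=E/Q$ satisfies $|\rho-m|\le1/2$. The conserved functional $HE/Q^3-1$ is smooth near $e_m$ and attains its minimum $0$ there, so it is $\mathcal{O}(\delta^2)$. Apply Lemma \ref{lem-rem} to $\sqrt{\rho/Q}\,a(t)$, for which $X=\rho(HE/Q^3-1)$. Because $(n-\rho)^2/(n+\rho)\gtrsim n$ for $n\ne m$, we get $\sum_{n\ne m}n^2|a_n(t)|^2\lesssim\delta^2$. Conservation of $Q$ then gives $\big||a_m(t)|-1\big|\lesssim\delta$.
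\end{proof}

\begin{rem}
For an automorphism $\chi$ of the disc, the map $f\mapsto f\circ\chi-f(\chi(0))$ is bounded and invertible on $h^1$. It preserves $Q$ and, by Remark \ref{rem-green}, also $H$, so it commutes with the flow. This is the symmetry generated by $Z$, see \cite{BHP20}. Hence Theorem \ref{thm-stab} implies orbital stability of every state $f=\chi^m-\chi(0)^m$. These are the families found in \cite{BBE}. For $m=2$, they are the twisted states of \cite{BHP20}.
\end{rem}

\section{Variational characterization of the pair of stationary states}\label{sec-pair}

The quantities $Q^2$, $E^2-|Z|^2$, and $H$ can be diagonalized simultaneously. For $s\ge2$, equip $\mathbb{C}^{s-1}$ with the inner product
\[
\langle x,y\rangle_s=\sum_{n=1}^{s-1}w_nx_n\bar y_n,\qquad w_n=n(s-n),
\]
and define the self-adjoint operator
\[
(\mathcal{A}_sx)_n=w_nx_n-\tfrac12\big(w_{n+1}x_{n+1}+w_{n-1}x_{n-1}\big),
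\]
where the terms containing $w_0=w_s=0$ are absent.

\begin{lemma}\label{lem-spectral}
The eigenvalues of $\mathcal{A}_s$ are $(j+1)(j+2)/2$ for $0\le j\le s-2$. The $j$-th eigenvector is a polynomial in $n$ of degree $j$, and it has parity $(-1)^j$ under $n\mapsto s-n$. If $a\in h^1$ and $x^s_n:=a_na_{s-n}$, then
\begin{gather*}
Q^2=\sum_s\langle x^s,x^s\rangle_s,\qquad E^2-|Z|^2=\sum_s\langle\mathcal{A}_sx^s,x^s\rangle_s,\\
H=\sum_s\langle\mathcal{A}_s^{-1}x^s,x^s\rangle_s .
\end{gather*}
\end{lemma}

\begin{proof}
Identify $\mathbb{C}^{s-1}$ with the polynomials of degree at most $s-2$. The operator $\mathcal{A}_s$ maps $n^j$ to $\frac12(j+1)(j+2)n^j$ plus terms of lower degree, and it commutes with $n\mapsto s-n$. This proves the first two assertions.

The formula for $Q^2$ is immediate. With $y^s_n=w_nx^s_n$, we have $E^2=\sum_{s,n}|y_n^s|^2$ and $|Z|^2=\sum_{s,n}y^s_n\bar y^s_{n+1}$, which gives the second formula. The tridiagonal matrix of size $s-1$ with entries $(-1,2,-1)$ has the inverse
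\[
G_{nk}=\frac{\min(n,k)\min(s-n,s-k)}s .
\]
Hence $\langle\mathcal{A}_s^{-1}x,x\rangle_s=2\sum_{n,k}G_{nk}x_n\bar x_k$, and the third formula is \eqref{green}.
\end{proof}

\begin{theorem}\label{thm-manifold}
For every $a\in h^1$,
\begin{equation}\label{second}
6H+E^2-|Z|^2\ge7Q^2 .
\end{equation}
Equality holds if and only if there are $\beta,\kappa,p\in\mathbb{C}$ with $|p|<1$ such that
\begin{equation}\label{manifold}
\alpha_n=\beta p^n+\kappa np^{n-1},\qquad n\ge0 .
\end{equation}
For $p=0$, this is understood as $\alpha=(\beta,\kappa,0,0,\dots)$.
\end{theorem}

\begin{proof}
Since $x^s$ is even under $n\mapsto s-n$, it involves only the eigenvalues $\mu=1,6,15,\dots$ with even $j$. For these,
\[
\frac6\mu+\mu-7=\frac{(\mu-1)(\mu-6)}{\mu}\ge0 .
\]
This proves \eqref{second}. It also shows that equality holds if and only if every $x^s$ is a polynomial of degree at most two. In the original indices, this means that for each $s\ge0$ the product $\alpha_j\alpha_{s-j}$, $0\le j\le s$, is an affine function of $j(s-j)$. The sequences \eqref{manifold} have this property, directly for $p\ne0$ and by continuity for $p=0$.

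Conversely, let $\alpha\ne0$ have this property. For $s\ge2$,
\begin{equation}\label{affine}
(s-1)(\alpha_j\alpha_{s-j}-\alpha_0\alpha_s)=j(s-j)(\alpha_1\alpha_{s-1}-\alpha_0\alpha_s).
\end{equation}
The choice $j=2$ gives
\begin{equation}\label{rec}
(s-3)\alpha_0\alpha_s=2(s-2)\alpha_1\alpha_{s-1}-(s-1)\alpha_2\alpha_{s-2},\qquad s\ge4 .
\end{equation}

Suppose $\alpha_0=0$, and let $\alpha_r$ be the first nonzero entry. For $s=2r$, our polynomial is nonzero and has $2r$ roots, so $r=1$. Then \eqref{rec} yields $\alpha_n=\alpha_1np^{n-1}$ with $p=\alpha_2/(2\alpha_1)$.

Suppose $\alpha_0\ne0$, and normalize $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(1,u,v,w)$. By \eqref{rec},
\[
\alpha_4=4uw-3v^2,\qquad\alpha_5=3u\alpha_4-2vw,\qquad3\alpha_6=8u\alpha_5-5v\alpha_4 .
\]
Equation \eqref{affine} with $(j,s)=(3,6)$ reads $5w^2-9u\alpha_5+4\alpha_6=0$. After substitution, it becomes
\[
(w-3uv+2u^3)^2=4(u^2-v)^3 .
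\]
Choose $\kappa$ with $\kappa^2=u^2-v$ and $2\kappa^3=w-3uv+2u^3$, and put $p=u-\kappa$. Then
\[
u=p+\kappa,\qquad v=p^2+2\kappa p,\qquad w=p^3+3\kappa p^2 .
\]
So \eqref{manifold} holds with $\beta=1$ for $n\le3$. Both sides satisfy \eqref{rec}, so it holds for all $n$. In both cases, $|p|<1$ because $a\in h^1$.
\end{proof}

The set \eqref{manifold} is the three-dimensional invariant manifold discovered in \cite{bal}. Theorem \ref{thm-manifold} exhibits it as the zero set of a nonnegative conserved quantity.

\begin{theorem}\label{thm-pair}
For $1\le\rho\le2$, we have $H_*(\rho)=(7-\rho^2)/6$. For $1<\rho<2$, the set $\mathcal{M}(\rho)$ is the orbit under the phase shifts of the state \eqref{pair} normalized by $Q=1$, where $p$ and the sign are determined by
\begin{equation}\label{rho-p}
\rho=\frac{4(1-p^2)}{3(1+p^2)\pm\sqrt{1-14p^2+p^4}} .
\end{equation}
Every state \eqref{pair} arises in this way. The upper sign covers $1<\rho\le2/\sqrt3$, and the lower sign covers $2/\sqrt3\le\rho<2$.
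\end{theorem}

\begin{proof}
Let $Q=1$ and $E=\rho$. By Theorem \ref{thm-manifold}, $H\ge(7-\rho^2)/6$, with equality if and only if \eqref{manifold} holds and $Z=0$. We determine all nonzero states with these two properties.

If $p=0$, then $Z=2\beta\bar\kappa$. We obtain the single-mode states with $\rho=1$ and $\rho=2$.

If $p\ne0$, a phase shift reduces the problem to $\alpha_n=(\beta+\gamma n)p^n$ with $0<p<1$. Put $y=p^2/(1-p^2)$ and $\sigma=1+2y$. Summing the series, we find
\[
Z=2p(1+y)^3\Big[|\beta|^2+3y\bar\beta\gamma+(3y+1)\beta\bar\gamma+6y(2y+1)|\gamma|^2\Big].
\]
Thus $Z=0$ requires $\gamma\ne0$, and we drop the normalization of $Q$ in favor of $\gamma=1$. Then $Z=0$ if and only if $\tau:=\beta+2y$ is real and
\begin{equation}\label{tau}
\tau^2+\sigma\tau+\sigma^2=1,\qquad\text{that is,}\qquad\tau=-\tfrac12\big(\sigma\pm\sqrt{4-3\sigma^2}\big).
\end{equation}
Real roots exist exactly for $p\le2-\sqrt3$, and they give the states \eqref{pair}. Summing the series for $Q$ and $E$ and using \eqref{tau}, we get
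\begin{align*}
(1+y)^{-2}Q&=\tau^2+\tfrac12(\sigma^2-1)=\tfrac12\tau(\tau-\sigma),\\
(1+y)^{-2}E&=\sigma\tau^2+(\sigma^2-1)(\tau+\sigma)=-\tau .
\end{align*}
Hence $E/Q=2/(\sigma-\tau)$, which is \eqref{rho-p}.

Both branches are parameterized by $\sqrt3\,\sigma=2\cos\vartheta$ and $\pm\sqrt{4-3\sigma^2}=2\sin\vartheta$ with $|\vartheta|<\pi/6$. In this variable, $E/Q=1/\cos(\pi/6-\vartheta)$, which takes each value in $(1,2)$ exactly once.
\end{proof}

\section{Minimizers for arbitrary values of the constraints}\label{sec-all}

The functional $E$ is only lower semicontinuous under weak convergence in $h^1$. The following lemma shows that minimizing sequences lose no part of it.

\begin{lemma}\label{lem-compact}
Let $\rho\ge1$. The minimum of $H$ over $\{Q=1,\ E\le\rho\}$ is attained, and every minimizer has $E=\rho$. Moreover, any sequence in $h^1$ with $Q\to1$, $E\to\rho$, and $H\to H_*(\rho)$ has a subsequence converging in $h^1$ to an element of $\mathcal{M}(\rho)$.
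\end{lemma}

\begin{proof}
By weak compactness, the minimum $\eta$ is attained at some $a$, and $\eta\ge1/\rho$ by Theorem \ref{thm-single}. Suppose that a minimizer $a$ has $E(a)<\rho$. Fix $n>2/\eta$ and consider $a+\epsilon e^{i\theta}e_n$. The mean of $H$ over $\theta$ is
\[
\eta+4\epsilon^2\sum_k\min(n,k)|a_k|^2+n\epsilon^4\le\eta+4\epsilon^2+n\epsilon^4,
\]
while the mean of $Q^2$ is at least $(1+n\epsilon^2)^2$. So the mean of $H-\eta Q^2$ is negative for small $\epsilon>0$. For some $\theta$, we then have $H<\eta Q^2$ and still $E<\rho Q$. After normalization, this contradicts minimality. Hence $E(a)=\rho$ and $\eta=H_*(\rho)$.

A weak limit of a sequence as in the statement has $Q=1$, $H=\eta$, and $E\le\rho$. By the first part, it has $E=\rho$. The $h^1$ norms therefore converge, and the convergence is strong.
\end{proof}

\begin{theorem}\label{thm-exist}
For every $\rho\ge1$, the set $\mathcal{M}(\rho)$ is nonempty, compact in $h^1$, and orbitally stable, and it consists of stationary states. The function $H_*$ is strictly decreasing. In particular, the orbit of each state \eqref{pair} is orbitally stable.
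\end{theorem}

\begin{proof}
Existence, compactness, and strict monotonicity follow from Lemma \ref{lem-compact}. A minimizer is either a single-mode state or a point at which the differentials of $Q$ and $E$ are independent. In the latter case, \eqref{stat} is the Lagrange multiplier rule.

Stability follows by the argument of Cazenave and Lions \cite{CL}. If it failed, there would be solutions $a^k$ and times $t_k$ such that $a^k(0)$ approaches $\mathcal{M}(\rho)$ while $a^k(t_k)$ stays at a positive distance from it. By the conservation laws, Lemma \ref{lem-compact} applies to $a^k(t_k)$, which is a contradiction. The last assertion follows from Theorem \ref{thm-pair} and scaling.
\end{proof}

We now determine the size of $H_*(\rho)-1/\rho$. The integers enter the lower bound through a winding number.

\begin{theorem}\label{thm-order}
There is an absolute constant $c>0$ such that \eqref{twosided} holds for all $\rho\ge1$.
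\end{theorem}

\begin{proof}
{\bf Upper bound.} Let $0\le\delta\le1/2$. If $\rho=m+\delta$, monotonicity gives
\[
H_*(\rho)\le\frac1m\le\frac1\rho+\frac{3\delta}{2\rho^2}.
\]
If $\rho=m-\delta$ with $m\ge2$, take the two-mode state with $q_1=\tau:=\delta/(m-1)$ and $q_m=1-\tau$. It has $Q=1$, $E=\rho$, and
\[
H=\tau^2+\frac{4\tau(1-\tau)+(1-\tau)^2}{m}\le\frac1m+\frac{2\tau}m+\tau^2\le\frac1\rho+\frac{6\delta}{\rho^2}.
\]

{\bf Lower bound.} Let $Q(a)=\rho$, $E(a)=\rho^2$, and $X=H(a)-\rho$. We must show that $\dist(\rho,\mathbb{Z})\lesssim X$. We may assume that $X$ is smaller than a suitable absolute constant $X_0\le1$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d\theta/2\pi)$ on the circle, and let $D=-i\partial_\theta$. Define
\[
v=\sum_{n\ge1}\frac n\rho\,a_ne^{in\theta},\qquad\psi=\sum_{n\ge1}\chi_na_ne^{in\theta},\qquad
\chi_n=\begin{cases}\dfrac{2\rho}{n+\rho},&n\ge\rho/2,\\[2mm]0,&n<\rho/2.\end{cases}
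\]
Note that $\|v\|=1$.

\emph{Step 1: linear estimates.} Put $\nu_n=n(n-\rho)^2/(n+\rho)$, so that $\sum\nu_n|a_n|^2\le2\rho X$ by \eqref{remainder}. For $n<\rho/2$ we have $\nu_n\ge n\rho/6$. For $n\ge\rho/2$ we have $\nu_n\ge(n-\rho)^2/3$, $\chi_n\le4/3$, and $|\chi_n-1|\le|n-\rho|/\rho$. Consequently, for all $n$,
\[
(n-\rho)^2\chi_n^2+\rho^2\Big(\chi_n-\frac n\rho\Big)^2+\rho\,|n-\rho|\,\Big|\chi_n^2-\frac n\rho\Big|\lesssim\nu_n .
\]
Using also $\sum n(n-\rho)|a_n|^2=0$, we obtain
\begin{equation}\label{step1}
\begin{gathered}
\|(D-\rho)\psi\|^2\lesssim\rho X,\qquad\|\psi-v\|^2\lesssim X/\rho,\\
|\langle(D-\rho)\psi,\psi\rangle|\lesssim X,\qquad\sum_{n<\rho/2}q_n\lesssim X .
\end{gathered}
\end{equation}

\emph{Step 2: $|\psi|$ is almost constant.} For $d\ge1$, the $d$-th Fourier coefficient of $\psi\bar v$ is $T_d-R_d$, where
\[
T_d=\sum_{n\ge1}\frac{2n}{n+d+\rho}\,a_{n+d}\bar a_n
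\]
and $R_d$ is the part of this sum with $n+d<\rho/2$. By \eqref{Hd} with $\kappa=\rho+d$, we have $\rho|T_d|^2\le H_d$. Hence $\sum_d|T_d|^2\lesssim X/\rho$ by \eqref{remainder}. Further, $R_d=0$ for $d\ge\rho/2$, and $|R_d|\le\frac2\rho\sum_{n<\rho/2}q_n\lesssim X/\rho$. Hence $\sum_d|R_d|^2\lesssim X/\rho$ as well.

Set $\eta=|\psi|^2-1$ and $M=1+\|\psi\|_\infty$, which is finite because $a\in h^1$. The function $\eta$ is real, and its mean is $\|\psi\|^2-\|v\|^2=\mathcal{O}(\sqrt{X/\rho})$. We have
\[
|\psi|^2=\psi\bar v+\psi\,\overline{(\psi-v)},\qquad\eta'=2\Re\big(i\bar\psi(D-\rho)\psi\big).
\]
With \eqref{step1} and the bounds on $T_d$ and $R_d$, these identities give
\[
\|\eta\|\lesssim M\sqrt{X/\rho},\qquad\|\eta'\|\lesssim M\sqrt{\rho X}.
\]
Therefore $\|\eta\|_\infty^2\lesssim\|\eta\|^2+\|\eta\|\|\eta'\|\lesssim M^2X$. Now $M^2\le4+2\|\eta\|_\infty\lesssim1+M$, so $M\lesssim1$. If $X_0$ is small enough, then $\|\eta\|_\infty\le1/2$.

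\emph{Step 3: the winding number.} Since $\psi$ has no zeros, it has a winding number $k\in\mathbb{Z}$ around the origin, and
\begin{align*}
k-\rho&=\int_0^{2\pi}\frac{\Re\big(\bar\psi(D-\rho)\psi\big)}{1+\eta}\,\frac{d\theta}{2\pi}\\
&=\langle(D-\rho)\psi,\psi\rangle+\mathcal{O}\big(\|\eta\|\,\|(D-\rho)\psi\|\big)=\mathcal{O}(X).\qedhere
\end{align*}
\end{proof}

\section{Bifurcations from an arbitrary eigenmode}\label{sec-bif}

Fix $m\ge2$; the case $m=1$ is covered by Theorem \ref{thm-pair}. After scaling and a phase shift, a state near $e_m$ takes the form $a=e_m+b$, where $b$ lies in the real Hilbert space $\mathcal{X}=\{b\in h^1:b_m=0\}$. In this section, $\|\cdot\|$ is the $h^1$ norm.

If $a$ solves \eqref{stat}, the $m$-th equation gives
\[
\Lambda-m\omega=\frac1m\Re F_m(e_m+b)=1+\mathcal{O}(\|b\|^2).
\]
After eliminating $\Lambda$, the other equations become
\begin{equation}\label{pert}
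L(\omega)b+N(b)=0 .
\end{equation}
Here $N$ is a continuous polynomial map from $\mathcal{X}$ to its dual, independent of $\omega$, with $N(b)=\mathcal{O}(\|b\|^2)$. The real-linear operator $L(\omega)$ is given for $n\ne m$ by
\[
[L(\omega)b]_n=\big(2\min(n,m)-n+\omega n(n-m)\big)b_n+\min(n,2m-n)\,\bar b_{2m-n},
\]
where the last term is present only for $n<2m$. We write its quadratic form as
\[
\Re\sum_n[L(\omega)b]_n\bar b_n=\mathcal{B}(b)+\omega\mathcal{P}(b),\qquad\mathcal{P}(b)=\sum_nn(n-m)|b_n|^2 .
\]
Expanding \eqref{H} gives $H(e_m+b)=m+2\mathcal{B}(b)+2Q(b)+\mathcal{O}(\|b\|^3)$. Hence, at $a=e_m+b$,
\begin{equation}\label{expand}
\frac H{Q^2}=\frac1m+\frac{2\mathcal{B}(b)}{m^2}+\mathcal{O}(\|b\|^3),\qquad\frac EQ=m+\frac{\mathcal{P}(b)}{m+Q(b)} .
\end{equation}

The relevant bifurcation points are
\[
\omega^-_m=\frac2{2m-1},\qquad\omega^+_m=\Big[3m+\min_{j\ge1}\Big(j+\frac{2m^2}j\Big)\Big]^{-1}<\omega^-_m ,
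\]
where the minimum is taken over integers. Let $j_m$ be the smallest integer attaining it. By strict convexity, there is no other unless $j_m(j_m+1)=2m^2$. In that case we call $m$ \emph{exceptional}; these are the values $m=6,35,204,\dots$. Put
\[
v^-=(2m-1)e_1-e_{2m-1},\qquad v^+=e_{2m+j_m}.
\]

\begin{lemma}\label{lem-L}
The form $\mathcal{B}+\omega\mathcal{P}$ is nonnegative for $\omega^+_m\le\omega\le\omega^-_m$, and it is coercive on $\mathcal{X}$ in the interior of this interval. We have $L(\omega_m^\pm)v^\pm=0$ and $\pm\mathcal{P}(v^\pm)>0$. The kernel of $L(\omega_m^-)$, and that of $L(\omega_m^+)$ if $m$ is not exceptional, consists of the real multiples of the sequences $(e^{i(n-m)\phi}v_n^\pm)_n$, $\phi\in\mathbb{R}$.
\end{lemma}

\begin{proof}
For $n=2m+j$ with $j\ge0$, the operator is diagonal with entries $\omega(j+m)(j+2m)-j$. They grow like $\omega n^2$, and they are all positive exactly when $\omega>\omega_m^+$. At $\omega=\omega_m^+$, they vanish exactly at the minimizing values of $j$.

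For $1\le d\le m-1$, the operator acts on $(b_{m-d},\bar b_{m+d})$ by the matrix
\[
\begin{bmatrix}(m-d)(1-d\omega)&m-d\\ m-d&m-d+d(m+d)\omega\end{bmatrix}.
\]
Its determinant is $(m-d)d^2\omega\,(2-(m+d)\omega)$, so it is positive definite for $0<\omega<2/(m+d)$. At $\omega=\omega^-_m$, only the block $d=m-1$ is singular, and its null vector is $(2m-1,-1)$. Finally, $\mathcal{P}(v^+)>0$ is clear, and $\mathcal{P}(v^-)=-2(m-1)^2(2m-1)$.
\end{proof}

\begin{theorem}\label{thm-bif}
Let $m\ge2$, and let $\pm$ denote the sign of $\rho-m$. As $\rho\to m$,
\begin{equation}\label{slopes}
H_*(\rho)=\frac1m-\frac{2\omega_m^\pm}{m}(\rho-m)+\mathcal{O}(|\rho-m|^{3/2}).
\end{equation}
Suppose that $|\rho-m|>0$ is sufficiently small, and that $\rho<m$ or $m$ is not exceptional. Then $\mathcal{M}(\rho)$ is a single, orbitally stable orbit of the phase shifts. It contains a multiple of a real stationary state
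\[
a=e_m+\epsilon v^\pm+\mathcal{O}(\epsilon^2),\qquad\omega=\omega_m^\pm+\mathcal{O}(\epsilon),
\]
where $\epsilon>0$ and $\rho=m+\mathcal{P}(v^\pm)\epsilon^2/m+\mathcal{O}(\epsilon^3)$. This state is supported on the indices $n\equiv m\pmod{d^\pm}$, where $d^-=m-1$ and $d^+=m+j_m$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-order}, $H_*(\rho)\to1/m$ as $\rho\to m$. By Lemma \ref{lem-compact} and Theorem \ref{thm-single}(ii), every element of $\mathcal{M}(\rho)$ is then a complex multiple of some $e_m+b$, where $b\in\mathcal{X}$ tends to zero uniformly as $\rho\to m$.

Put $r=m(\rho-m)$. By \eqref{expand}, $\mathcal{P}(b)=r(1+\mathcal{O}(\|b\|^2))$. Since $\mathcal{P}(v^\pm)$ has the sign of $r$, there is a trial state $e_m+\epsilon v^\pm$ with $E/Q=\rho$ and $\epsilon^2\lesssim|r|$. We compare the minimizer with it, using \eqref{expand} and $\mathcal{B}(v^\pm)=-\omega_m^\pm\mathcal{P}(v^\pm)$. This gives
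\[
\mathcal{B}(b)\le-\omega_m^\pm r+\mathcal{O}(|r|^{3/2}+\|b\|^3).
\]
Coercivity at a fixed $\omega\in(\omega_m^+,\omega_m^-)$ now yields $\|b\|^2\lesssim|r|$. On the other hand, $\mathcal{B}(b)+\omega_m^\pm\mathcal{P}(b)\ge0$. Hence
\[
\mathcal{B}(b)=-\omega_m^\pm r+\mathcal{O}(|r|^{3/2}),
\]
which proves \eqref{slopes}.

By Theorem \ref{thm-exist}, $b$ solves \eqref{pert} for some $\omega$. Pairing \eqref{pert} with $b$ gives $\mathcal{B}(b)+\omega\mathcal{P}(b)=\mathcal{O}(|r|^{3/2})$, so $\omega=\omega_m^\pm+\mathcal{O}(|r|^{1/2})$.

Now assume that $\rho<m$ or that $m$ is not exceptional. The operator $L(\omega_m^\pm)$ is symmetric and Fredholm. By the Lyapunov--Schmidt reduction, a small solution of \eqref{pert} with $\omega$ near $\omega_m^\pm$ is uniquely determined by $\omega$ and by its $\ell^2$-orthogonal projection onto the kernel. This projection is nonzero because $b\ne0$.

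Equation \eqref{pert} is invariant under complex conjugation and under the rotations $b_n\mapsto e^{i(n-m)\phi}b_n$, which are phase shifts. By Lemma \ref{lem-L}, we can rotate $b$ so that its projection is $\epsilon v^\pm$ with $\epsilon>0$. This projection is fixed by conjugation and by the rotation with $\phi=2\pi/d^\pm$. By uniqueness, so is $b$. Thus $b$ is real and has the stated support.

On real sequences, the kernel is spanned by $v^\pm$, and the transversality condition of the Crandall--Rabinowitz theorem \cite{CR} is $\mathcal{P}(v^\pm)\ne0$. By that theorem, the small nonzero real solutions of \eqref{pert} with $\omega$ near $\omega_m^\pm$ lie on a single smooth curve $b=\epsilon v^\pm+\mathcal{O}(\epsilon^2)$, $\omega=\omega_m^\pm+\mathcal{O}(\epsilon)$. Along this curve,
\[
E/Q=m+\mathcal{P}(v^\pm)\epsilon^2/m+\mathcal{O}(\epsilon^3)
\]
is a smooth function of $\epsilon$, and hence strictly monotone for small $\epsilon>0$. So $\rho$ determines $\epsilon$, and $\mathcal{M}(\rho)$ is a single orbit. It is stable by Theorem \ref{thm-exist}.
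\end{proof}

\begin{rem}
For $m=2$, we have $\omega_2^-=2/3$, $\omega_2^+=3/35$, and $v^+=e_7$. The corresponding branches are the two local minimizers bifurcating from the second eigenmode in \cite{BHP20}.
\end{rem}

\begin{rem}\label{rem-analytic}
If $m\ge2$ is not exceptional, there is no real-analytic curve $\rho\mapsto a(\rho)\in\mathcal{M}(\rho)$ defined on the whole interval $(m,m+1)$. Indeed, $a_{m+1}(\rho)$ would vanish for all $\rho$ close to $m$, because $d^+>1$. But it does not vanish for $\rho$ close to $m+1$.
\end{rem}

\section{Stationary states with a single frequency}\label{sec-blaschke}

For $a\in h^1$, consider the Hankel matrix $\Gamma_{ij}=a_{i+j+1}$, $i,j\ge0$. It is symmetric, and its squared Hilbert--Schmidt norm is $Q$. Put $Y=\Gamma\Gamma^*\Gamma$ and
\[
g_d=\sum_{k\ge1}a_{k+d}\bar a_k,\qquad d\ge1.
\]
Let $T$ be the Toeplitz matrix with $T_{ij}=g_{i-j}$ for $i>j$, $T_{ii}=0$, and $T_{ij}=-\bar g_{j-i}$ for $i<j$. Since $a\in\ell^1$, we have $g\in\ell^1$, so $T$ is bounded and skew-adjoint.

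The first identity below amounts to $H=\Tr(\Gamma\Gamma^*)^2$; compare the Schatten norm formulas of \cite{JUW}. The last assertion is a variant of the identity behind the Lax pair in \cite{GG}.

\begin{lemma}\label{lem-hankel}
We have $F_n(a)=\sum_{i+j+1=n}Y_{ij}$ and
\begin{equation}\label{displace}
Y_{i+1,j}-Y_{i,j+1}=g_{i+1}a_{j+1}-a_{i+1}g_{j+1}.
\end{equation}
Moreover, $Y-T\Gamma-\Gamma T^\top$ is a Hankel matrix.
\end{lemma}

\begin{proof}
By definition, $Y_{ij}=\sum_{k,l\ge0}a_{i+k+1}\bar a_{k+l+1}a_{l+j+1}$. Suppose $n+n_2=n_3+n_4$. The quadruples $(i,j,k,l)$ of nonnegative integers with
\[
i+j+1=n,\quad k+l+1=n_2,\quad i+k+1=n_3,\quad l+j+1=n_4
\]
are parameterized by $\max(0,n_3-n_2)\le i<\min(n,n_3)$. There are $\min(n,n_2,n_3,n_4)$ of them, which proves the first identity.

After shifting an index, $Y_{i+1,j}$ and $Y_{i,j+1}$ are sums of the same terms $a_{i+k+1}\bar a_{k+l}a_{l+j+1}$, over $k\ge1$, $l\ge0$ and over $k\ge0$, $l\ge1$ respectively. Subtracting gives \eqref{displace}.

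In the same way, $(T\Gamma)_{i+1,j}-(T\Gamma)_{i,j+1}=g_{i+1}a_{j+1}$. Since $\Gamma T^\top=(T\Gamma)^\top$, the matrix $T\Gamma+\Gamma T^\top$ also satisfies \eqref{displace}. The difference is therefore constant along antidiagonals.
\end{proof}

\begin{theorem}\label{thm-blaschke}
A nonzero $a\in h^1$ solves \eqref{stat} with $\omega=0$ and $\lambda\in\mathbb{R}$ if and only if
\begin{equation}\label{blaschke}
f(z)=c\,\big(B(z)-B(0)\big),\qquad\lambda=|c|^2,
\end{equation}
where $c\in\mathbb{C}\setminus\{0\}$ and $B$ is a nonconstant finite Blaschke product.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-hankel}, equation \eqref{stat} with $\omega=0$ says that all antidiagonal sums of the symmetric matrix $R:=Y-\lambda\Gamma$ vanish. Hence $\Tr(GR^*)=0$ for every Hilbert--Schmidt Hankel matrix $G$. We take $G=\Gamma$ and $G=Y-T\Gamma-\Gamma T^\top$. By transposition, $\Tr(\Gamma T^\top R^*)=\Tr(T\Gamma R^*)$. Thus
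\[
\Tr(RR^*)=\Tr(YR^*)-\lambda\Tr(\Gamma R^*)=2\Tr(T\,\Gamma R^*).
\]
The operator $\Gamma R^*=(\Gamma\Gamma^*)^2-\lambda\Gamma\Gamma^*$ is self-adjoint and of trace class, while $T$ is skew-adjoint. So the right-hand side is purely imaginary, and $R=0$.

In particular, $Y$ is a Hankel matrix, and \eqref{displace} gives $g=\kappa a$ for some $\kappa\in\mathbb{C}$. Put $M=\sum|a_n|^2$. The $g_d$ are the Fourier coefficients of $|f|^2$ with positive index. Therefore $g=\kappa a$ is equivalent to $|f|^2=M+\kappa f+\bar\kappa\bar f$ on the unit circle, that is, to
\begin{equation}\label{modulus}
|f-\bar\kappa|^2=M+|\kappa|^2\qquad\text{for }|z|=1 .
\end{equation}
A nonconstant function which is holomorphic in the disc, continuous up to the circle, and of constant modulus there is a multiple of a finite Blaschke product. Since $f(0)=0$, the function $f$ has the form \eqref{blaschke}.

Conversely, let $f=c(B-B(0))$. Then $|f-\bar\kappa|=|c|$ on the circle for $\bar\kappa=-cB(0)$. Taking the mean of the square gives $|c|^2=M+|\kappa|^2$, so \eqref{modulus} holds and $g=\kappa a$. By \eqref{displace}, $Y$ is a Hankel matrix. Its first column is
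\[
Y_{i0}=Ma_{i+1}+\sum_{k\ge1}a_{i+k+1}\bar g_k=Ma_{i+1}+\bar\kappa g_{i+1}=|c|^2a_{i+1}.
\]
Hence $Y=|c|^2\Gamma$, and \eqref{stat} holds with $\omega=0$ and $\lambda=|c|^2$.
\end{proof}

\begin{rem}
Take $c=1$ and $B=(z^2+sz+\tau)/(1+sz+\tau z^2)$ with real parameters $|s|<1+\tau<2$. Then
\[
\sum_{n\ge0}A_nz^n=\frac{(1-\tau)\big(s+(1+\tau)z\big)}{1+sz+\tau z^2},\qquad\lambda=1,\quad\omega=0 .
\]
In Section 5 of \cite{BHP20}, a formal branch bifurcating from the second eigenmode at $\omega=0$ was expanded in the parameters $\epsilon=(A_0-A_2)/2$ and $\mu=A_3$. For the family above, $(\epsilon,\mu)=(s,-\tau)+\mathcal{O}(s^2+\tau^2)$, which is a local change of coordinates. The Lyapunov--Schmidt correction is determined by $(\epsilon,\mu)$, so this family is the closed form of that branch.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBE} A. Biasi, P. Bizo\'n, and O. Evnin, \emph{Complex plane representations and stationary states in cubic and quintic resonant systems}, arXiv:1904.09575.

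\bibitem{bal} P. Bizo\'n, B. Craps, O. Evnin, D. Hunik, V. Luyten, and M. Maliborski, \emph{Conformal flow on $S^3$ and weak field integrability in $AdS_4$}, Commun. Math. Phys. {\bf 353} (2017), 1179--1199.

\bibitem{BHP19} P. Bizo\'n, D. Hunik-Kostyra, and D. Pelinovsky, \emph{Ground state of the conformal flow on $\mathbb{S}^3$}, Comm. Pure Appl. Math. {\bf 72} (2019), 1123--1151.

\bibitem{BHP20} P. Bizo\'n, D. Hunik-Kostyra, and D. Pelinovsky, \emph{Stationary states of the cubic conformal flow on $\mathbb{S}^3$}, Discrete Contin. Dyn. Syst. {\bf 40} (2020), 1--32; arXiv:1807.00426.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Commun. Math. Phys. {\bf 85} (1982), 549--561.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. {\bf 8} (1971), 321--340.

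\bibitem{DE} M. De Clerck and O. Evnin, \emph{Time-periodic quantum states of weakly interacting bosons in a harmonic trap}, Phys. Lett. A {\bf 384} (2020), 126930.

\bibitem{GGT} P. G\'erard, P. Germain, and L. Thomann, \emph{On the cubic lowest Landau level equation}, Arch. Ration. Mech. Anal. {\bf 231} (2019), 1073--1128.

\bibitem{GG} P. G\'erard and S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010), 761--810.

\bibitem{JUW} S. Janson, H. Upmeier, and R. Wallst\'en, \emph{Schatten-norm identities for Hankel operators}, J. Funct. Anal. {\bf 119} (1994), 210--216.

\bibitem{LS} M. Lewin and R. Seiringer, \emph{Strongly correlated phases in rapidly rotating Bose gases}, J. Stat. Phys. {\bf 137} (2009), 1040--1062.

\bibitem{Sch} V. Schwinte, \emph{An optimal minimization problem in the lowest Landau level and related questions}, arXiv:2303.03902.

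\end{thebibliography}

\end{document}
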